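\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{corollary}{\textbf{Corollary}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{The Ball Is the Hardest Connection Shape to Percolate in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper identifies the connection rule under which a Poisson network needs the most neighbors per node to form an infinite cluster. The deterministic rule that joins all nodes within a fixed distance has long been believed to be this worst case. We prove that it is, in every dimension above an absolute constant. The comparison covers all symmetric connection functions, with no convexity, regularity or tail assumption, and the maximizers are exactly the indicators of ellipsoids. Ellipsoids therefore also have the highest Boolean percolation threshold among convex grains of a given volume. The proof expresses the threshold through expected numbers of closed multi-hop routes, which decides the comparison away from ellipsoids. Arbitrarily small perturbations of an ellipsoid are handled by showing that the reciprocal of the mean cluster size is concave in the connection function, up to a count of closed routes.
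\end{abstract}

\section{Introduction}

Place nodes in $\R^d$ according to a Poisson process, and join two nodes at displacement $x$ independently with probability $g(x)$. An infinite cluster appears once the mean number of neighbors exceeds a critical value $z(g)$. The standard idealization, due to Gilbert \cite{Gil}, takes $g$ to be the indicator of a ball. Real links fade and have irregular footprints, so it is natural to ask whether the idealization is conservative: does the ball maximize $z(g)$? The question was raised in the plane over twenty years ago. To our knowledge it has not been answered in any dimension $d\ge2$, even for convex shapes. We answer it for all sufficiently large $d$.

Our use of expected route counts parallels the analysis of dynamic routing by Chen and Andrews \cite{CA}. They treat a route as a single point of a product space, evaluate the expected number of routes as a Gaussian integral, and use a correlation inequality to compare the network with one whose routes are independent. We count routes that return to their origin. Independent routes would give $z(g)=1$, and closed routes measure the excess. The sharp Young inequality bounds their number for every $g$, and shows that in high dimension the comparison with the ball is governed by triangles.

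\subsection{Related Work and Motivation}

Jonasson \cite{Jon} studied the threshold of planar convex grains of a given area. He proved that triangles minimize it and that some centrally symmetric shape maximizes it, leaving that shape undetermined. Roy and Tanemura \cite{RT} made the first statement strict. The disc was put forward as the hardest connection function in work on noisy links \cite{BBCF,FBCMB}, where certain ways of spreading out a given $g$ were shown to lower $z(g)$. Thin annuli have $z(g)$ close to one \cite{FBCMB,BBW1}, and high-confidence computations give about $4.51$ for the disc and $4.40$ for the square \cite{BBW2}.

In high dimension, Penrose \cite{Pen} proved that the critical degree of the ball tends to one, and Gou\'er\'e and Lab\'ey \cite{GL} studied convex grains. Heydenreich, van der Hofstad, Last and Matzke \cite{HHLM} developed the lace expansion for this model. The closest result is that of Dickson and Heydenreich \cite{DH}. They expand $z(g)$ in closed-route counts as $d\to\infty$, for families of functions satisfying decay and Fourier assumptions. This ranks the ball above particular competitors, such as the cube and the Gaussian. However, an expansion with an error depending only on $d$ cannot identify the maximizer, since a competitor may be closer to the ball than that error.

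Several of our tools are borrowed. The tree-graph and differential inequalities come from Aizenman and Newman \cite{AN}, and Duminil-Copin and Panis \cite{DP} obtained mean-field bounds by a bootstrap that avoids the lace expansion. Ellipsoids maximize the triangle count by the Riesz inequality, whose equality cases are due to Burchard \cite{Bur}. Our stability estimate for this count follows the strategy of Christ \cite{Chr} (see also \cite{FL}), which combines a symmetrization flow with spherical harmonics. We rederive it because we need its dependence on $d$.

\subsection{Contributions and Organization}

The results are as follows.

(1) For $d\ge d_0$, the critical degree is maximized exactly by ellipsoids (Theorem \ref{thmMain}). The deficit is at least quadratic in the distance to the nearest ellipsoid, with a constant of optimal exponential order. Corollary \ref{corBool} gives the consequence for Boolean models.

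(2) We show that the reciprocal mean cluster size is concave in $g$ up to explicit closed-route terms (Lemma \ref{lemConcave}). This is the main new tool, and it remains valid arbitrarily close to criticality.

(3) We prove the leading term of the expansion in \cite{DH} uniformly over all connection functions (Theorem \ref{thmExp}), without the lace expansion.

Section \ref{secModel} sets up the model and the route counts. Section \ref{secMain} states the lemmas and deduces the main theorem, and Section \ref{secDisc} discusses its scope. The remaining proofs are in the appendices.

\section{Models and Preliminaries}\label{secModel}

\subsection{Models and Assumptions}

A \emph{connection function} is an even measurable map $g:\R^d\to[0,1]$ with finite positive integral. The nodes form a Poisson process $\Xi$ of intensity $\lambda$, and each pair $x,y$ is an edge independently with probability $g(x-y)$. Let $\lambda_c(g)$ be the threshold for an infinite cluster, and let $z(g)=\lambda_c(g)\int g$. Counting paths gives $z(g)\ge1$. Since $z$ is invariant under invertible linear maps, it suffices to consider the class $\cG$ of connection functions with $\int g=1$, on which $z=\lambda_c$.

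A \emph{terminal} is an extra node at a prescribed location, with its own independent edges. For a terminal $x$, let $C_x$ be its cluster in $\Xi\cup\{x\}$. Two terminals are \emph{bridged}, written $x\approx y$, if $C_x$ and $C_y$ share a node of $\Xi$. We write $x\leftrightarrow y$ if they are bridged or adjacent. Set
\[
\tau(x)=\PP(0\leftrightarrow x),\qquad \chi=\E|C_0|=1+\lambda\int\tau,\qquad
P(x)=\E\big[|C_0||C_x|;\,0\not\approx x\big].
\]
The function $P$ measures the value of an additional edge with displacement $x$.

It is known that $\lambda_c=\sup\{\lambda:\chi<\infty\}$ \cite{Mee,CD}. We use the Mecke equation, the mass-transport principle and the perturbation formula for Poisson processes \cite{LP}. We also use the BK inequality \cite{HHLM}: the probability that several pairs of terminals are joined by paths sharing no edge or interior node is at most the product of the individual probabilities. For example, if we add nodes with intensity $\delta$ and split a path at the added nodes, we get
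\begin{equation}\label{eqSprinkle}
\int\tau_{\lambda+\delta}\le\sum_{j\ge0}\delta^j\Big(\int\tau_\lambda\Big)^{j+1}.
\end{equation}

Throughout, $d$ is large and $\lambda\in[1/2,2]$. Constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $d\to\infty$, uniformly in all other parameters.

\begin{table}[h]
\caption{Notation}\centering
\begin{tabular}{ll}
$\tau_j$, $S$, $\nu$ & $j$-fold convolution of $\tau$; $S=\tau_2+\tau_3+\tau_4$; $\nu=(\text{unit mass at }0)+\lambda\tau$\\
$T(a,b,c)$ & $(a*b*c)(0)$, used only for even functions\\
$t(g)$ & triangle count $T(g,g,g)$\\
$B$, $r$ & centered ball of volume one, and its radius\\
$k$, $\kappa$ & $k=\one_B*\one_B$, and its value on $\partial B$\\
$\rho$ & $(16/27)^{1/2}$, which is less than $(3/4)^{1/2}$
\end{tabular}
\end{table}

\subsection{Expected Number of Closed Routes}

If successive hops succeed with probabilities $a_1,\dots,a_n$, the expected number of closed $n$-hop routes through a terminal is $\lambda^{n-1}(a_1*\cdots*a_n)(0)$. The sharp Young inequality \cite{Bec,BL} says that Gaussian hops are extremal. For $q_i\in(1,\infty)$ with $\sum_i(1-1/q_i)=1$,
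\begin{equation}\label{eqYoung}
\|a_1*\cdots*a_n\|_\infty\le\prod_iA(q_i)^d\|a_i\|_{q_i},\qquad A(q)^2=q^{1/q}(1-1/q)^{1-1/q},
\end{equation}
and $\prod_iA(q_i)<1$ when $n\ge3$. For $a_i=e^{-\pi|x|^2}$, the route integral is the one evaluated in \cite{CA}. Its tridiagonal form has determinant $n$, so it equals $n^{-d/2}$. With equal exponents this gives
\begin{equation}\label{eqCycle}
\|a_1*\cdots*a_n\|_\infty\le\Big(\frac{n^{n-2}}{(n-1)^{n-1}}\Big)^{d/2}\prod_i\|a_i\|_{n/(n-1)}.
\end{equation}
The prefactor is $(3/4)^{d/2}$ for $n=3$, and at most $\rho^d$ for $n\ge4$.

\subsection{The Ball and the Distance from It}

For $|x|=\ell r$ with $\ell\le2$,
\begin{equation}\label{eqLens}
k(x)=2c_d\int_{\ell/2}^1(1-y^2)^{(d-1)/2}dy\le(1-\ell^2/4)^{d/2},
\end{equation}
where $c_d\sim\sqrt{d/2\pi}$ is the ratio of the volumes of the unit balls in $\R^{d-1}$ and $\R^d$. Laplace's method gives, for $\ell=1+a/d$ with $|a|\le6$,
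\begin{equation}\label{eqKappa}
\kappa\sim\sqrt{6/(\pi d)}\,(3/4)^{d/2},\qquad k\sim\kappa e^{-a/3},\qquad -\partial k/\partial\ell\sim(d/3)\kappa e^{-a/3}.
\end{equation}
In particular, $\rho^d/\kappa$ is exponentially small.

Write $x=r(1+u)^{1/d}\omega$ with $|\omega|=1$. Then $dx=du\,d\sigma(\omega)$, where $\sigma$ is the uniform probability measure on the sphere. Let $\Psi(x)$ be $u$ truncated to $[-1/d,1/d]$. For $g\in\cG$, the function $g-\one_B$ has the sign of $u$, and we define
\[
\Delta(g)=\int(g-\one_B)\Psi=\int|g-\one_B||\Psi|,\qquad
\Delta_*(g)=\inf_{\det L=1}\Delta(g\circ L).
\]
Both are $1$-Lipschitz in $L^1$. The value $\Delta_0=\exp(-d^{2/3})$ will separate the functions near an ellipsoid from the others.

\section{Main Results}\label{secMain}

We first estimate the threshold of an arbitrary connection function. We then develop a finer comparison near the ball, and combine the two.

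\subsection{Threshold Analysis for General Connection Functions}

An edge is worth less when its endpoints are likely to have a common neighbor. The first lemma quantifies this loss.

\begin{lemma}\label{lemP}
Suppose $\int g\le1$ and $\chi<\infty$. Then, pointwise,
\[
P\le\chi^2e^{-\lambda g*g},\qquad P=\chi^2\big[1-3\lambda\,g*g+O\big((g*g)^2+\tau_3\big)\big].
\]
\end{lemma}
\begin{IEEEproof}
We condition on the absence of common neighbors. See Appendix \ref{appP}.
\end{IEEEproof}

\begin{theorem}\label{thmExp}
For every $g\in\cG$,
\[
z(g)=1+t(g)+O(\rho^d).
\]
Moreover, whenever $\chi<\infty$, we have $\|\tau\|_q\le2$ for all $q\ge8/7$.
\end{theorem}
\begin{IEEEproof}
We switch on the edges gradually and control $\tau$ by \eqref{eqYoung}. See Appendix \ref{appExp}.
\end{IEEEproof}

The norm bound allows $\tau$ to be used as a hop in \eqref{eqCycle} for $n\le8$, however large $\chi$ is.

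\subsection{Threshold Analysis Near the Ball}

Near the ball we need errors that shrink with the perturbation. We obtain them by differentiating along a segment $g_s=g_0+sf$, $0\le s\le1$. Dots denote derivatives in $s$, and we put $F=|f|$ and $Q=1/\chi$.

\begin{lemma}\label{lemConcave}
Suppose $g_0,g_1\in\cG$ and $\sup_s\chi<\infty$. Then $\dot Q=-\lambda\chi^{-2}\int fP$ is Lipschitz in $s$, and for almost every $s$,
\[
\ddot Q\le6\lambda^2T(f,f,g_s)+O(\cE_s),\qquad \cE_s=T(F,F,S)+T(FS,F,g_s),
\]
where $\chi$, $P$ and $S$ refer to $g_s$.
\end{lemma}
\begin{IEEEproof}
The most singular part of $\ddot\chi$ is the mean of a square, so Cauchy--Schwarz bounds it in the direction we need. See Appendix \ref{appConcave}.
\end{IEEEproof}

At the ball, $P$ is radial. The next lemma says that edges outside the ball are worth more than edges inside it.

\begin{lemma}\label{lemSlope}
Let $g=\one_B$ and $\chi<\infty$, and let $P_*$ be the value of $P$ on $\partial B$. For all $x$,
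\[
\operatorname{sgn}(u)\,\big(P(x)-P_*\big)\ge\big(\tfrac23-o(1)\big)\lambda\kappa\chi^2|\Psi(x)|.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{appSlope}.
\end{IEEEproof}

This first-order gain must outweigh the second-order term of Lemma \ref{lemConcave}. It does so after a suitable linear change of coordinates.

\begin{lemma}\label{lemGeom}
Let $g\in\cG$.

(1) If $\Delta_*(g)\le\Delta_0$, the infimum defining $\Delta_*(g)$ is attained.

(2) Suppose $\Delta:=\Delta(g)=\Delta_*(g)\le\Delta_0$. Put $f=g-\one_B$ and $g_s=\one_B+sf$. Then $\|f\|_1\le3\sqrt\Delta$ and
\[
T(f,f,g_s)\le\big(\tfrac1{12}+o(1)\big)\kappa\Delta .
\]
If $\chi<\infty$ for $g_s$, then $\cE_s=o(\kappa\Delta)$.

(3) If $\Delta_*(g)\ge\Delta_0$, then $t(g)\le t(\one_B)-\kappa\Delta_0/2$.
\end{lemma}
\begin{IEEEproof}
Optimizing the coordinates removes the spherical harmonics of degree two. See Appendix \ref{appGeom}.
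\end{IEEEproof}

\subsection{Sharp Upper Bound on the Critical Degree}

Let $\alpha(g)$ be the infimum of $\|g-\one_E\|_1$ over centered ellipsoids $E$ of volume one.

\begin{theorem}\label{thmMain}
There is an absolute constant $d_0$ such that, for $d\ge d_0$, every connection function on $\R^d$ satisfies $z(g)\le z(\one_B)$. Equality holds if and only if $g$ is almost everywhere the indicator of a centered ellipsoid. For $g\in\cG$,
\begin{equation}\label{eqStab}
z(\one_B)-z(g)\ge e^{-2d^{2/3}}(3/4)^{d/2}\alpha(g)^2.
\end{equation}
\end{theorem}
\begin{IEEEproof}
We show that every $g\in\cG$ satisfies
\begin{equation}\label{eqGap}
z(\one_B)-z(g)\ge\tfrac17\kappa\min\{\Delta_*(g),\Delta_0\}.
\end{equation}
If $\Delta_*(g)\ge\Delta_0$, this follows from Theorem \ref{thmExp} and Lemma \ref{lemGeom}(3), because $\rho^d=o(\kappa\Delta_0)$.

Otherwise, change coordinates so that $\Delta:=\Delta(g)=\Delta_*(g)$. If $\Delta=0$, then $g=\one_B$ almost everywhere. Suppose $\Delta>0$, and take $g_s$ as in Lemma \ref{lemGeom}(2). Let $\lambda_*$ be the supremum of the intensities for which $\sup_s\chi<\infty$, so that $1\le\lambda_*\le z(g)<2$.

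Fix $\lambda\in[1/2,\lambda_*)$. Since $\int f=0$ and $f$ has the sign of $u$, Lemma \ref{lemSlope} gives
\[
\dot Q(0)=-\lambda\chi^{-2}\int f\,(P-P_*)\le-\big(\tfrac23-o(1)\big)\lambda^2\kappa\Delta.
\]
Lemmas \ref{lemConcave} and \ref{lemGeom}(2) give $\ddot Q\le(\frac12+o(1))\lambda^2\kappa\Delta$. Hence
\begin{equation}\label{eqQ}
\dot Q(s)\le-\lambda^2\kappa\Delta/7\qquad(0\le s\le1).
\end{equation}
In particular, $\chi$ is largest at $s=1$. If $\lambda_*<z(g)$, then $\chi$ would be bounded uniformly in $s$ and in $\lambda<\lambda_*$. By \eqref{eqSprinkle} it would stay bounded beyond $\lambda_*$, which is impossible. Thus $\lambda_*=z(g)$.

Inequality \eqref{eqQ} also gives $Q(0)\ge\lambda^2\kappa\Delta/7$. For the ball, therefore, $\int\tau\le7/(\lambda^3\kappa\Delta)$, and \eqref{eqSprinkle} yields $z(\one_B)\ge\lambda+\lambda^3\kappa\Delta/7$. Letting $\lambda\uparrow z(g)$ and using $z(g)\ge1$ proves \eqref{eqGap}.

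The equality statement follows from \eqref{eqGap}, Lemma \ref{lemGeom}(1) and linear invariance. Finally, $\alpha\le2$ always, and $\alpha^2\le9\Delta_*$ when $\Delta_*\le\Delta_0$. The right side of \eqref{eqGap} is thus at least $\kappa\Delta_0\alpha^2/63$, which gives \eqref{eqStab}.
\end{IEEEproof}

\begin{corollary}\label{corBool}
Let $d\ge d_0$. Among convex bodies $K\subset\R^d$ of a given volume, the critical intensity of the Boolean model $\bigcup_{x\in\Xi}(x+K)$ is largest exactly for ellipsoids.
\end{corollary}
\begin{IEEEproof}
Two grains meet when their displacement lies in $K-K$, so the critical intensity is $z(\one_{K-K})/|K-K|$. By Brunn--Minkowski, $|K-K|\ge2^d|K|$, with equality exactly when $K$ is centrally symmetric. Now apply Theorem \ref{thmMain}.
\end{IEEEproof}

\section{Discussion}\label{secDisc}

\textbf{Tightness of the stability bound.} By Theorem \ref{thmExp} and \eqref{eqCycle}, $z(\one_B)-z(g)\le z(\one_B)-1=O((3/4)^{d/2})$. The exponential rate in \eqref{eqStab} therefore cannot be improved.

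\textbf{Random and irregular links.} For $d\ge d_0$, any connection function that takes values in $(0,1)$ on a set of positive measure has a strictly smaller critical degree than the ball. The same holds for every footprint other than an ellipsoid. This is a connectivity counterpart of the finding in \cite{CA} that channel randomness benefits routing.

\textbf{Limitations and future directions.} We have not computed $d_0$, and the planar conjecture remains open. The proof needs longer closed routes to be much rarer than the triangles of the ball, which fails in low dimension. The links are also assumed independent, so interference is not covered.

\appendices

\section{Cluster Estimates and Proof of Lemma \ref{lemP}}\label{appP}

\emph{Cluster estimates.} For an intensity function $\mu\le\lambda$, write $\chi_\mu(x)=\E_\mu|C_x|$ and $P_\mu(x,y)=\E_\mu[|C_x||C_y|;x\not\approx y]$. The symbols $\tau$ and $\chi$ still refer to intensity $\lambda$. For a finite set $D$, let $\bar g_D(y)=\prod_{z\in D}(1-g(y-z))$. A subscript $D$ on $\chi$ or $P$ means intensity $\lambda\bar g_D$.

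We use the standard conditioning property of clusters (see \cite{HHLM}). Given the clusters of some terminals, with union $D$, the remaining nodes form the same model with intensity $\mu\bar g_D$. A further terminal $y$ is bridged to none of those terminals with probability $\bar g_{D\cap\Xi}(y)$. Its cluster is then formed among the remaining nodes, and has mean size at most $\chi$.

Splitting a path at its first relay gives $\PP(0\approx x)\le\lambda(g*\tau)(x)$. Hence
\begin{equation}\label{eqA1}
\tau\le g*\nu\le g+\lambda\tau_2,\qquad \tau_2\le g*g+2\lambda\tau_3.
\end{equation}
Given a path from $x$ to $y$, every node of $C_x$ is attached by a disjoint path, possibly trivial, to $x$ or to an interior node. The Mecke equation and BK give
\begin{equation}\label{eqA2}
\E[|C_x|;x\leftrightarrow y]\le\chi(\tau+\lambda\tau_2)(x-y),\qquad
\E[|C_x|;x\approx y]\le2\lambda\chi\tau_2(x-y).
\end{equation}
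By monotonicity these bounds also hold under $\E_\mu$.

Inserting a node $z$ enlarges $C_y$ only if $z$ is adjacent to it, and then by a cluster of conditional mean size at most $\chi$. The perturbation formula therefore gives, for $\mu'\le\mu$,
\begin{equation}\label{eqA3}
0\le\chi_\mu(y)-\chi_{\mu'}(y)\le\chi\int(\mu-\mu')(z)\,\tau(y-z)\,dz.
\end{equation}

Conditioning on $C_x$ yields
\begin{equation}\label{eqRep}
P_\mu(x,y)=\E_\mu\big[|C_x|\,\bar g_{C_x\setminus x}(y)\,\chi_{\mu\bar g_{C_x}}(y)\big].
\end{equation}
Here $1-\bar g_{C_x\setminus x}(y)=\PP(x\approx y\mid C_x)$ and $1-\bar g_{C_x}(z)=\PP(x\leftrightarrow z\mid C_x)$. Thus \eqref{eqA2} and \eqref{eqA3} imply
\begin{equation}\label{eqA4}
0\le\chi_\mu(x)\chi_\mu(y)-P_\mu(x,y)\le O(\chi^2)(\tau_2+\tau_3)(x-y).
\end{equation}
For three terminals, conditioning on $C_x$ gives $\E[|C_x||C_y|;x\not\approx y,x\approx z]\le\chi\E[|C_x|;x\approx z]$. The same holds with $x$ and $y$ exchanged. Consequently
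\begin{equation}\label{eqA5}
\E\big[|C_x||C_y|;\text{ no two of }x,y,z\text{ are bridged}\big]
=\chi^2\big[1-O\big(S(x-y)+S(x-z)+S(y-z)\big)\big].
\end{equation}

\emph{Differentiation.} Let $g_s=g_0+sf$ with $\sup_s\chi<\infty$. For a pair of nodes $e$, let $f(e)$ be $f$ at its displacement, and let $\partial_e$ be the difference between forcing $e$ open and forcing it closed. Russo's formulas read
\begin{equation}\label{eqRusso}
\dot\chi=\E\sum_ef(e)\,\partial_e|C_0|,\qquad
\ddot\chi=\E\sum_{e\ne e'}f(e)f(e')\,\partial_e\partial_{e'}|C_0|.
\end{equation}
In a bounded region they hold because, given the nodes, $\E|C_0|$ is multilinear in the edge probabilities. As the region grows, each summand stabilizes, since clusters are finite. Every nonzero term requires paths joining the marked pairs to the root and to the counted node. By BK, the total $F$-weight of such path systems in $\R^d$ has mean bounded in terms of $\sup_s\chi$. Dominated convergence now shows that $\dot\chi$ is Lipschitz, that the first formula holds for every $s$, and that the second holds almost everywhere. The same argument for $\tau$ gives $\dot\tau\le F*\nu*\nu$.

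For $D=C_0$ and $b\in D$, define
\[
W_b=\lambda\int f(y-b)\,\bar g_{D\setminus b}(y)\,\chi_D(y)\,dy.
\]
Apply the Mecke equation to the outer endpoint of $e$, then mass transport, and then \eqref{eqRep}. This gives
\begin{equation}\label{eqFirst}
\dot\chi=\E\sum_{b\in D}W_b=\E\big[|D|W_0\big]=\lambda\int fP.
\end{equation}

\emph{Proof of Lemma \ref{lemP}.} Fix $x$, and regard the edges from a node to $0$ and to $x$ as its mark. The common neighbors of $0$ and $x$ form a Poisson process with mean size $m=\lambda(g*g)(x)$, independent of the other marked nodes. Let primes refer to the model with the common neighbors deleted. Then $P(x)=e^{-m}P'(x)$. By symmetry, $C_0$ and $C_x$ have the same mean size $\chi'$ in that model. Conditioning on $C_0$ gives $P'(x)\le\chi'^2\le\chi^2$, which proves the first claim.

Now repeat the proof of \eqref{eqA4} in the primed model. The difference $\chi'^2-P'(x)$ has three sources.
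\begin{itemize}
\item The terminals may be bridged. A bridge now has at least two interior nodes, so the argument for \eqref{eqA2} bounds this contribution by $O(\chi^2\tau_3(x))$.
\item The neighbors $z$ of $0$ are unavailable to $C_x$. They are not adjacent to $x$, so each is adjacent to $C_x$ with probability at most $\lambda\tau_2(x-z)$. They contribute $O(\chi^2(g*\tau_2)(x))$.
\item The neighbors of $C_0\setminus0$ are unavailable. They contribute at most $\lambda\chi\int\E[|C_0|;0\approx z]\,\tau(x-z)\,dz$.
\end{itemize}
Hence $P'(x)=\chi'^2-O(\chi^2\tau_3(x))$.

To estimate $\chi'$, restore the common neighbors gradually. Inserting one at $z$ increases $|C_0|$ by an amount between $|C_z|\one\{z\not\approx0\}$ and $|C_z|$. At every stage the missing intensity is at most $\lambda g$, so by \eqref{eqA2} and \eqref{eqA3} the mean increase is $\chi(1-O(\tau_2(z)))$. Integrating against $\lambda g(z)g(x-z)\,dz$ gives $\chi'=\chi(1-m+O(\tau_3(x)))$. The lemma follows, since $e^{-m}(1-m)^2=1-3m+O(m^2)$.

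\section{Proof of Theorem \ref{thmExp}}\label{appExp}

Fix $\lambda$ with $\chi<\infty$ for $g$, and consider $g_s=sg$. Write $N_\theta(a)=\|a\|_{1/(1-\theta)}$. Because $0\le\dot\tau\le g*\nu*\nu$, each $N_\theta(\tau)$ is Lipschitz in $s$. It vanishes at $s=0$.

Suppose that $N_{1/8}(\tau)\le2$ on $[0,s_1]$. Since $\tau\le1$, we then have $\|\tau\|_q\le2$ for all $q\ge8/7$. By \eqref{eqCycle}, both $\int g\tau_3$ and $\int(g*g)^2$ are $O(\rho^d)$. Lemma \ref{lemP} and \eqref{eqFirst} give, on $[0,s_1]$,
\begin{equation}\label{eqODE}
\dot\chi=\lambda\chi^2\big[1-3\lambda s^2t(g)+O(\rho^d)\big]\ge\lambda\chi^2/2.
\end{equation}

By \eqref{eqYoung} and duality, there is $\epsilon=o(1)$ such that $N_\theta(a*b)\le\epsilon N_{\theta/2}(a)N_{\theta/2}(b)$ for $\theta\in\{1/16,1/8\}$. Put $M_\theta=1+\lambda N_\theta(\tau)$. All norms of $g$ are at most one, so expanding $g*\nu*\nu$ gives
\begin{equation}\label{eqNorm}
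\frac{d}{ds}N_\theta(\tau)\le1+\epsilon M_{\theta/2}^2.
\end{equation}
H\"older's inequality gives $M_{\theta/2}^2\le M_0M_\theta=\chi M_\theta$. Taking $\theta=1/16$ and using \eqref{eqODE}, we obtain
\[
\frac{d}{ds}\log M_{1/16}\le\lambda+\lambda\epsilon\chi\le2+2\epsilon\frac{d}{ds}\log\chi.
\]
Thus $M_{1/16}\le8\chi^{1/4}$. Also, \eqref{eqODE} implies $\int_0^{s_1}\chi^{1/2}ds\le4/\lambda\le8$. Now \eqref{eqNorm} with $\theta=1/8$ yields $N_{1/8}(\tau)\le1+512\epsilon<2$ on $[0,s_1]$. By continuity we may take $s_1=1$, which proves the norm bound.

Integrating \eqref{eqODE} over $[0,1]$ gives
\[
1/\chi=1-\lambda+\lambda^2t(g)+O(\rho^d).
\]
The right side is negative at $\lambda=3/2$, so $\lambda_c\le3/2$. By \eqref{eqSprinkle}, $\chi\to\infty$ as $\lambda\uparrow\lambda_c$. Hence $\lambda_c=1+\lambda_c^2t(g)+O(\rho^d)$. The expansion follows because $t(g)^2\le(3/4)^d\le\rho^d$.

\section{Proof of Lemma \ref{lemConcave}}\label{appConcave}

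The formula for $\dot Q$ is \eqref{eqFirst}. Write $g=g_s$. The second difference in \eqref{eqRusso} counts a node with weight $+1$ if both $e$ and $e'$ are needed to reach it. It counts the node with weight $-1$ if one of them is needed and either suffices. Thus
\[
\ddot\chi=2J_{\rm ser}-J_{\rm par}.
\]
To describe these terms, force $e$ and $e'$ closed and let $C$ be the cluster of the root. In $J_{\rm ser}$ there are three distinct clusters $C,D,E$, the pair $e$ joins $C$ to $D$, the pair $e'$ joins $D$ to $E$, and the weight is $f(e)f(e')|E|$. In $J_{\rm par}$ both pairs join $C$ to a cluster $D\ne C$, and the weight is $f(e)f(e')|D|$. By mass transport we may move the root to an endpoint of $e$, provided we multiply the weight by $|C|$.

\emph{Series term.} Move the root to the endpoint of $e$ in $D$. Apply the Mecke equation to the endpoints $y\in C$ and $y'\in E$, and condition on $D=C_0$. This gives
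\[
J_{\rm ser}=\lambda^2\,\E\sum_{b\in D}\iint f(y)\bar g_{D\setminus0}(y)\,f(y'-b)\bar g_{D\setminus b}(y')\,
\big(1-g(y-y')\big)P_D(y,y')\,dy\,dy'.
\]
Let $J_0$ be the same expression with $(1-g(y-y'))P_D(y,y')$ replaced by $\chi_D(y)\chi_D(y')$. By mass transport, Cauchy--Schwarz and \eqref{eqFirst},
\begin{equation}\label{eqSquare}
J_0=\E\Big[W_0\sum_{b\in D}W_b\Big]=\E\Big[\frac1{|D|}\Big(\sum_{b\in D}W_b\Big)^2\Big]\ge\frac{\dot\chi^2}{\chi}.
\end{equation}
By \eqref{eqA4}, the replacement adds
\[
g(y-y')\chi_D(y)\chi_D(y')+O(\chi^2)(\tau_2+\tau_3)(y-y').
\]
The nodes $b\ne0$ of $D$ have intensity $\lambda\tau(b)$, so they contribute $O(\chi^2T(F,F,S))$ to $J_0-J_{\rm ser}$. For $b=0$, the factors $\bar g_{D\setminus0}(y)$ and $\chi_D(y)/\chi$ lie in $[0,1]$. Each has mean at least $1-\lambda\tau_2(y)$, by the bound on $\PP(0\approx y)$ and by \eqref{eqA3}, respectively. The same holds at $y'$, so the product of the four factors has mean $1-O(S(y)+S(y'))$. Therefore
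\begin{equation}\label{eqSer}
J_0-J_{\rm ser}=\lambda^2\chi^2T(f,f,g)+O(\chi^2\cE_s).
\end{equation}

\emph{Parallel term.} Move the root so that $e=\{0,x\}$ with $0\in C$ and $x\in D$. Treat all endpoints of $e$ and $e'$ as terminals.

Suppose first that $e'=\{z,y\}$ is disjoint from $e$, with $z\in C$ and $y\in D$. Then $C=C_0\cup C_z$ with $0\leftrightarrow z$, and $D=C_x\cup C_y$ with $x\leftrightarrow y$. Conditioning on $C$ and applying \eqref{eqA2} twice bounds the mean of $|C||D|$ on this event by
\[
O(\chi^2)\,(\tau+\tau_2)(z)\,(\tau+\tau_2)(x-y).
\]
Integrating against $F(x)F(y-z)$ gives $O(\chi^2T(F,F,S))$.

Suppose next that $e'=\{0,y\}$. The contribution is
\[
\lambda^2\iint f(x)f(y)\,\E\big[|C_0||C_x\cup C_y|;\ 0\not\approx x,\ 0\not\approx y,\ x\leftrightarrow y\big]\,dx\,dy.
\]
The part of the expectation with $x\approx y$ is $O(\chi^2\tau_2(x-y))$, by conditioning on $C_x\cup C_y$ and using \eqref{eqA2}. In the remaining part, $x$ and $y$ are adjacent and no two terminals are bridged. By \eqref{eqA5}, that part equals
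\[
2\chi^2g(x-y)\big[1-O(S(x)+S(y)+S(x-y))\big].
\]
This case therefore contributes $2\lambda^2\chi^2T(f,f,g)+O(\chi^2\cE_s)$. The case in which $e$ and $e'$ share their endpoint in $D$ contributes the same amount, by exchanging $C$ and $D$. Hence
\begin{equation}\label{eqPar}
J_{\rm par}=4\lambda^2\chi^2T(f,f,g)+O(\chi^2\cE_s).
\end{equation}

Combining \eqref{eqSquare}--\eqref{eqPar} gives $\ddot\chi\ge2\dot\chi^2/\chi-6\lambda^2\chi^2T(f,f,g)-O(\chi^2\cE_s)$. The lemma follows from $\ddot Q=2\dot\chi^2/\chi^3-\ddot\chi/\chi^2$.

\section{Proof of Lemma \ref{lemSlope}}\label{appSlope}

\emph{Pointwise bounds.} By \eqref{eqA1}, $\tau_3\le\one_B*\nu*\tau_2$, and all these functions are radial. Let $|x|\ge r$ and $B^+=(1+1/d)B$. For every $y$ in the annulus $|x|\le|y|\le|x|+r/d$, we have $\tau_3(x)\le(\one_{B^+}*\nu*\tau_2)(y)$. The annulus has volume at least one. Averaging over it produces convolutions of four or five functions with bounded norms, so \eqref{eqCycle} gives
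\begin{equation}\label{eqT3}
\tau_3(x)=O(\rho^d)\qquad(|x|\ge r).
\end{equation}
Together with \eqref{eqCycle}, \eqref{eqLens} and \eqref{eqA1}, this yields
\begin{equation}\label{eqPoint}
(\tau+\tau_2+\tau_3)(x)=O(\rho^d)\quad(|x|\ge1.3r),\qquad S(x)=o(1)\quad(|x|\ge r/2).
\end{equation}

\emph{A small outward step.} Let $x$ and $x'=x+v$ have norms within $6r/d$ of $r$, where $v$ points along $x$ and $|v|=\varepsilon r$. We take $\varepsilon$ small, depending only on $d$ and $\lambda$. Put
\[
Z^+=B\setminus(B+v),\qquad Z^-=(B+v)\setminus B.
\]
Every line parallel to $v$ meets each of these sets in length at most $|v|$, so their volumes are $O(d\varepsilon)$. If $y\in Z^-$, then $|y|\ge r$ and $y\cdot x\ge0$, and hence $|x+y|\ge1.3r$. It follows that $k(x)-k(x')=|B\cap(x+Z^+)|$. By \eqref{eqKappa}, this volume is of order $d\kappa\varepsilon$.

Write $C=C_0$. By \eqref{eqRep},
\begin{align*}
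P(x')-P(x)={}&\E\big[|C|\chi_C(x');\,0\approx x,\ 0\not\approx x'\big]
-\E\big[|C|\chi_C(x');\,0\not\approx x,\ 0\approx x'\big]\\
&-\E\big[|C|\big(\chi_C(x)-\chi_C(x')\big);\,0\not\approx x\big]=:I_1-I_2-I_3.
\end{align*}
By the Mecke equation and \eqref{eqA2}, the nodes of $C\setminus0$, counted with weight $|C|$, have intensity $O(\chi)(\tau+\tau_2)$. The event in $I_2$ requires such a node in $x+Z^-$. For $I_3$, translation invariance gives $\chi_C(x')=\chi_{C-v}(x)\ge\chi_{C\cup(C-v)}(x)$. The additional excluded region lies in $\bigcup_{z\in C}(z-Z^-)$, so \eqref{eqA3} gives
\[
\chi_C(x)-\chi_C(x')\le\lambda\chi\sum_{z\in C}\int_{x+Z^-}\tau(y-z)\,dy.
\]
Using \eqref{eqPoint}, we conclude that
\[
I_2+I_3\le O(\chi^2)\int_{x+Z^-}(\tau+\tau_2+\tau_3)=O(\chi^2\rho^dd\varepsilon).
\]

For $I_1$, let $\Lambda=\{z\in B\cap(x+Z^+):|z|\ge r/2\}$. Then $|\Lambda|=k(x)-k(x')-O(2^{-d}d\varepsilon)$. A node $z\in\Lambda$ bridges $0$ and $x$ and is not adjacent to $x'$. Restrict to the event that $\Lambda$ contains exactly one node, and apply the Mecke equation. This gives
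\[
I_1\ge\lambda\int_\Lambda\E\big[(|C_0|+|C_z|)|C_{x'}|;\text{ no two of }0,z,x'\text{ are bridged},\ \Xi\cap\Lambda=\emptyset\big]dz.
\]
Since $\Lambda\subset B$, the last condition is determined by $C_0$. Dropping it changes the expectation by at most $\chi\E[|C_0|+|C_z|;\Xi\cap\Lambda\ne\emptyset]$. This tends to zero with $\varepsilon$, uniformly in $x$ and $z$, by uniform integrability. The three terminals are at mutual distances at least $r/2$, so \eqref{eqA5} and \eqref{eqPoint} give $I_1\ge(2-o(1))\lambda\chi^2|\Lambda|$. Altogether,
\[
P(x')-P(x)\ge(2-o(1))\lambda\chi^2\big(k(x)-k(x')\big).
\]
Sum this over small steps along a ray. By \eqref{eqKappa} and the monotonicity of $k$,
\begin{equation}\label{eqkPsi}
|k-\kappa|\ge\big(\tfrac13-o(1)\big)\kappa|\Psi|\quad\text{on }\R^d.
\end{equation}
This proves the lemma when $\big||x|-r\big|\le6r/d$.

\emph{Other radii.} Lemma \ref{lemP} and \eqref{eqT3} give $P_*/\chi^2=1-3\lambda\kappa+o(\kappa)$. For $|x|\ge(1+6/d)r$ we have $k(x)\le\kappa/7$, and the same estimates give $P(x)/\chi^2\ge1-\lambda\kappa$. For $|x|\le(1-6/d)r$ we have $k(x)\ge7\kappa$, so $P(x)/\chi^2\le e^{-7\lambda\kappa}\le1-6\lambda\kappa$. Both bounds suffice, because $|\Psi|\le1/d$.

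\section{Proof of Lemma \ref{lemGeom}}\label{appGeom}

Split $f=g-\one_B$ as $f_1+f_2$, where $f_1$ is its restriction to the shell $|u|\le1/d$, and let $F_i=|f_i|$. Put $h(\omega)=\int f_1\,du$ and $H(\omega)=\int F_1\,du$. On either side of $u=0$ we have $\int F_1|u|\,du\ge\frac12(\int F_1\,du)^2$, because $F_1\le1$. The two sides enter $h$ with opposite signs. Writing $\Delta=\Delta(g)$, we obtain
\begin{equation}\label{eqMass}
\|h\|_{L^2(\sigma)}^2\le2\Delta,\qquad\|H\|_{L^2(\sigma)}^2\le4\Delta,\qquad\|F_2\|_1\le d\Delta.
\end{equation}
In particular, $\|f\|_1\le3\sqrt\Delta$ whenever $\Delta\le2\Delta_0$.

\emph{Part (1).} If $\Delta(g\circ L)\le2\Delta_0$, the last bound gives $\int_{LB}g\ge1/2$. If $\|L\|\to\infty$ with $\det L=1$, then $LB$ lies in a slab of vanishing width, and this integral tends to zero. The continuous function $L\mapsto\Delta(g\circ L)$ therefore attains its infimum.

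\emph{Part (2): the shell.} For a symmetric traceless matrix $M$, differentiate $\int g(x)\Psi(e^{yM}x)\,dx$ at its minimum $y=0$. Subtracting the corresponding identity for $\one_B$ gives
\[
\int f_1(x)(1+u)(\omega\cdot M\omega)\,dx=0.
\]
Thus the degree-two spherical harmonic component of $h$ has norm at most $\|H\|_2/d$. Since $\int f=0$, the mean of $h$ is at most $d\Delta$ in absolute value. Both components have squared norm $o(\Delta)$. The odd components vanish because $f$ is even.

Let $\mathcal K$ be the operator on $L^2(\sigma)$ with kernel $\one\{\omega\cdot\omega'\ge1/2\}$. The variable $Y=\omega\cdot\omega'$ has density $(1-1/d)c_d(1-y^2)^{(d-3)/2}$. Comparing with \eqref{eqLens} gives
\[
p:=\PP(Y\ge1/2)\sim2\kappa/3.
\]
By the Funk--Hecke formula, the eigenvalue of $\mathcal K$ in degree $j$ is $\E[G_j(Y);Y\ge1/2]$. Here $G_j$ is the normalized Gegenbauer polynomial, given by Laplace's integral
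\[
G_j(y)=\E\big(y+\mathrm i\xi\sqrt{1-y^2}\big)^j,
\]
where $\xi$ is a coordinate of a uniform unit vector in $\R^{d-1}$. The base has modulus at most one, so $|G_j(y)|\le\E(y^2+\xi^2)^2=y^4+O(1/d)$ for all $j\ge4$. Conditional on $Y\ge1/2$, the variable $Y$ tends to $1/2$ in probability. All eigenvalues in degree at least four are therefore at most $(1/16+o(1))p$, and the others are at most $p$. By \eqref{eqMass},
\[
\langle h,\mathcal Kh\rangle\le\big(\tfrac1{16}+o(1)\big)\cdot\tfrac{2\kappa}3\cdot2\Delta=\big(\tfrac1{12}+o(1)\big)\kappa\Delta.
\]

For $x,x'$ in the shell, $|x-x'|/r=|\omega-\omega'|+O(d^{-2})$. So $\one_B(x-x')$ agrees with the kernel of $\mathcal K$ outside a band $|Y-1/2|=O(d^{-2})$, and $F_1(x-x')$ vanishes outside such a band. The band has probability $O(p/d)$. Schur's test and \eqref{eqMass} give
\begin{equation}\label{eqNear}
T(f_1,f_1,\one_B)\le\big(\tfrac1{12}+o(1)\big)\kappa\Delta,\quad
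T(F_1,F_1,\one_B)=O(\kappa\Delta),\quad T(F_1,F_1,F_1)=o(\kappa\Delta).
\end{equation}

\emph{Part (2): outside the shell.} Let $G$ be even, with $0\le G\le1$ and $\int G\le2$. Apply \eqref{eqYoung} with reciprocal exponents $2/3+\vartheta$, $2/3$ and $2/3-\vartheta$, where $\vartheta=d^{-1/2}$. The first-order changes in $\sum_i\log A(q_i)$ cancel, so the prefactor is $O((3/4)^{d/2})$. Hence
\begin{equation}\label{eqFar}
T(F_2,F,G)\le O\big((3/4)^{d/2}\big)(d\Delta)^{2/3+\vartheta}\Delta^{1/3}=o(\kappa\Delta),
\end{equation}
where we used $\Delta^\vartheta\le\exp(-d^{1/6})$. Since $T$ is symmetric, \eqref{eqNear} and \eqref{eqFar} imply
\begin{equation}\label{eqAll}
T(f,f,\one_B)\le\big(\tfrac1{12}+o(1)\big)\kappa\Delta,\quad T(F,F,g_s)=O(\kappa\Delta),\quad T(F,F,F)=o(\kappa\Delta).
\end{equation}
This proves the bound on $T(f,f,g_s)$.

\emph{Part (2): the error $\cE_s$.} By Theorem \ref{thmExp} and \eqref{eqCycle}, $S$ is bounded and $\tau_3+\tau_4=o(1)$ everywhere. On the shell, \eqref{eqA1} gives $\tau_2\le k+2\|f\|_1+o(1)=o(1)$. Thus \eqref{eqFar} and \eqref{eqAll} give $T(FS,F,g_s)=o(\kappa\Delta)$.

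To bound $T(F,F,S)$, spread $F_1$ along rays. Define
\[
\tilde F=H(\omega)\one\{0\le u\le1\}+F_2,\qquad \tilde G=\one_{(1+3/d)B}+g_s+F_1.
\]
For $1\le q\le4/3$, we have $\|\tilde F\|_q=O(\sqrt\Delta)$ by \eqref{eqMass}, and $\|\tilde G\|_q=O(1)$. Since $g_s\le\one_{(1+1/d)B}+F_2$, and the spreading moves mass by at most $2r/d$,
\[
g_s*F\le\one_{(1+1/d)B}*F_1+F_2*F_1+g_s*F_2\le\tilde G*\tilde F.
\]
In each term of $T(F,F,S)$, replace two factors $\tau$ by $g_s*\nu$ and apply this inequality twice. The result is a bounded number of convolutions with between four and eight factors, two of which are $\tilde F$. By \eqref{eqCycle}, $T(F,F,S)=O(\rho^d\Delta)=o(\kappa\Delta)$.

\emph{Part (3).} In the setting of part (2), \eqref{eqkPsi} gives $\int fk=-\int F|k-\kappa|\le-(\frac13-o(1))\kappa\Delta$. With \eqref{eqAll}, this yields
\[
t(g)-t(\one_B)=3\int fk+3T(f,f,\one_B)+T(f,f,f)\le-\kappa\Delta/2.
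\]
By linear invariance, part (3) therefore holds when $\Delta_*(g)=\Delta_0$.

For general $g$ and any $\varepsilon>0$, we construct an $L^1$-continuous path in $\cG$ from $g$ to $\one_B$ along which $t\ge t(g)-\varepsilon$. Such a path passes through a function with $\Delta_*=\Delta_0$, and letting $\varepsilon\to0$ then finishes the proof.

First consider a step function in $\cG$ on a symmetric grid aligned with a given direction. Write it as a positive combination of the indicators of its level sets. Each line in that direction meets each level set in finitely many intervals. As in \cite{BLL}, contract the centers of all intervals toward zero at a common exponential rate, merging intervals of the same level set when they meet. This motion stays in $\cG$ and converges to the Steiner symmetrization. The contribution of three intervals to $t$ is a nonincreasing function of the absolute value of the sum of their centers. Hence $t$ does not decrease during the motion.

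Finitely many Steiner symmetrizations bring $g$ arbitrarily close in $L^1$ to its symmetric decreasing rearrangement $g^*$ \cite{BLL,VS}. Before each one, move along a short segment to a step function as above. After the last one, move along a short segment to $g^*$. Symmetrization is an $L^1$ contraction and $t$ is $3$-Lipschitz on $\cG$, so the total decrease of $t$ can be kept below $\varepsilon$. Finally, follow $a_s=(1-s)g^*+s\one_B$. The function $a_s*a_s$ is radially nonincreasing, so
\[
\frac{d}{ds}t(a_s)=3\int(\one_B-g^*)(a_s*a_s)\ge0.
\]
This completes the path and the proof.

\end{document}
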